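\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mb}{\mathbf}
\newcommand{\vp}{\varphi}
\newcommand{\czf}{{\sf CZF}}
\newcommand{\izf}{{\sf IZF}}
\newcommand{\ac}{{\sf AC}}
\newcommand{\ft}{{\sf FT}}
\newcommand{\fo}{\Vdash}
\newcommand{\ap}{\mb p}
\newcommand{\pair}[1]{\langle{#1}\rangle}
\newcommand{\V}{\mathrm V}
\newcommand{\va}{\mathrm{V_{ex}}(A)}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\imp}{\rightarrow}
\newcommand{\biimp}{\leftrightarrow}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\Coll}{\mathrm{Coll}}
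\DeclareMathOperator{\ran}{ran}

\title[Extensional realizability over the square of a pca]{Extensional realizability as generic realizability over the square of a pca}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frittaion and Rathjen proved that extensional realizability over a partial combinatory algebra $A$ interprets $\czf+\ac_{\ft}$ in $\czf$ and $\izf+\ac_{\ft}$ in $\izf$, where $\ac_{\ft}$ is the axiom of choice in all finite types. We give a short, self-contained proof. Their model is the generic realizability model over the product algebra $A\times A$, so the set-theoretic axioms require no two-realizer argument. Choice and the computation of function spaces then follow from a single construction. In particular, $\ac_{\ft}$ holds in the ordinary generic realizability universe over $A\times A$.
\end{abstract}

\maketitle
\tableofcontents

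\section{Introduction}

In this paper we give a simpler proof of the main theorem of Frittaion and Rathjen \cite{FR}. Let $T$ be $\czf$ or $\izf$. The theorem says that for every consequence $\vp$ of $T+\ac_{\ft}$ there is a closed application term which, provably in $T$, extensionally realizes $\vp$ over every partial combinatory algebra (pca) $A$. We prove it for the same universe, the same realizability relation and the same background theories (Corollary \ref{main czf} and Theorem \ref{main izf}).

There are two simplifications. The first concerns the relation $a=b\fo\vp$, which involves two realizers from $A$. The set $A\times A$ is itself a pca, and $a=b\fo\vp$ says precisely that its element $(a,b)$ realizes $\vp$ in the sense of generic realizability. Soundness for $\czf$ and $\izf$ is therefore an instance of soundness for generic realizability. The second concerns choice. We name a set $Z$ of functions from $X$ to $Y$ and show that it contains a choice function for every total relation. Applied inside the model to the graph of a function, this shows that $Z$ is the whole function space. The separate verification of arrow types in \cite[Section 8]{FR} disappears, and we never have to transform one realizer of an equation into another by hand when treating choice.

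Generic realizability descends from work of Kreisel and Troelstra \cite{KT}. It was defined for $\izf$ by McCarty \cite{M84} and for $\czf$ by Rathjen \cite{R06}. Their soundness theorem is not new, but we prove it in full in Sections \ref{logic}, \ref{czf} and \ref{izf}, since the equality clause of \cite{FR} differs slightly from theirs. To keep that proof short we use an auxiliary intensional membership relation, an idea due to Friedman \cite{F73}, in the form given to it by Krivine \cite{K12}. The equality axioms then follow by pure logic, with no double recursion theorem. A reader who knows generic realizability needs only Lemmas \ref{square} and \ref{same} and Section \ref{choice}.

Our names for functions are those of \cite{FR}, which copy the hereditarily effective operations \cite{T73}. Definition \ref{pres} isolates the two properties of these names established there, and is close to the injective presentations in Frittaion's sequel \cite{F23}. The passage from choice functions to the function space is modelled on the familiar derivation of exponentiation from fullness \cite{AR}. Products of pcas are standard; see \cite{Z20}. We have not found the identification with realizability over $A\times A$ in the literature. Both \cite{FR} and \cite{F23} treat the extensional notion as a separate one, for which the generic arguments are repeated, and \cite[Section 1]{FR} leaves open whether generic realizability over a suitable pca validates $\ac_{\ft}$. Section \ref{end} records that $A\times A$ is such a pca.

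\section{Partial combinatory algebras}

\begin{definition}
A \emph{pca over $\omega$}, or just a \emph{pca}, is a set $A$ with at least two elements, a partial application operation, elements $\mb k,\mb s,\mb{succ},\mb{pred},\mb d$ and a map $n\mapsto\bar n$ from $\omega$ to $A$, such that $\mb sab$ is always defined and
\begin{gather*}
\mb kab\simeq a,\qquad \mb sabc\simeq ac(bc),\qquad \mb{succ}\,\bar n\simeq\overline{n+1},\qquad \mb{pred}\,\overline{n+1}\simeq\bar n,\\
\mb d\bar m\bar nab\simeq a\ \text{ if }m=n,\qquad \mb d\bar m\bar nab\simeq b\ \text{ if }m\ne n.
\end{gather*}
Put $\mb 0=\bar0$ and $\mb 1=\bar 1$. A \emph{closed application term} is built by application from the constants $\mb k,\mb s,\mb{succ},\mb{pred},\mb d,\mb 0$.
\end{definition}

The equations for $\mb d$ make $n\mapsto\bar n$ injective. We use the standard $\lambda$-abstraction \cite[Chapter VI]{B85}: for each term $t$ there is a term $\lambda x.t$, defined for all values of its free variables, with $(\lambda x.t)a\simeq t[a/x]$. As in \cite{FR}, pairing and projections are
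\[ \ap=\lambda xyz.zxy,\qquad \mb{p_0}=\lambda x.x\mb k,\qquad \mb{p_1}=\lambda x.x(\lambda uv.v). \]

\begin{notation}
We write $a_i$ for $\mb{p_i}a$. An assertion about the value of a term includes the assertion that the term is defined. For terms $t,u$ and fresh variables $w,z$, put
\[ \mathrm{if}(m,n,t,u)=\mb d\,m\,n\,(\lambda w.t)(\lambda w.u)\,\mb 0,\qquad [t,u]=\lambda z.z(\lambda w.t)(\lambda w.u)\,\mb 0. \]
These delay evaluation: $\mathrm{if}(\bar m,\bar n,t,u)$ is $\simeq t$ if $m=n$ and $\simeq u$ otherwise, while $[t,u]_0\simeq t$ and $[t,u]_1\simeq u$. In each case the term not selected may be undefined.
\end{notation}

\begin{lemma}\label{square}
If $A$ is a pca, then so is $A\times A$, with $(a,b)(c,d)\simeq(ac,bd)$ and with diagonal constants and numerals. A closed application term with value $e$ in $A$ has value $(e,e)$ in $A\times A$.
\end{lemma}
\begin{proof}
By induction on terms, a term with parameters in $A\times A$ is defined exactly when both its coordinate terms are, and its value is then the pair of their values. So the axioms hold coordinatewise.
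\end{proof}

\section{The theory $\czf$}

We use intuitionistic logic with equality. Bounded quantifiers are primitive and obey the axioms
\[ \forall x\in y\,\vp\biimp\forall x\,(x\in y\imp\vp),\qquad \exists x\in y\,\vp\biimp\exists x\,(x\in y\land\vp). \]
Let $v=0$ abbreviate $\forall w\in v\,\neg(w=w)$, and put
\begin{align*}
S(u,v)&:=\forall w\,(w\in v\biimp w\in u\lor w=u),\\
\vartheta_o(x)&:=\forall v\,(v\in x\biimp v=0\lor\exists u\in x\,S(u,v)),\\
\Coll_\vp(x,y)&:=\forall u\in x\,\exists v\in y\,\vp\land\forall v\in y\,\exists u\in x\,\vp.
\end{align*}
The axioms of $\czf$ are Extensionality, Pairing, Union, Set Induction, Separation for bounded formulae, and the following.

\smallskip
\textbf{Infinity}: $\exists x\,\vartheta_o(x)$.

\textbf{Strong Collection}: $\forall u\in x\,\exists v\,\vp(u,v)\imp\exists y\,\Coll_\vp(x,y)$.

\textbf{Subset Collection}: $\exists z\,\forall w\,(\forall u\in x\,\exists v\in y\,\vp(u,v,w)\imp\exists q\in z\,\Coll_\vp(x,q))$.
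\smallskip

We use without proof that $\czf$ has Replacement, that the functions from $x$ to $y$ form a set $x\to y$, and that $\czf$ supports inductive definitions of classes and definitions by set recursion \cite{AR}.

\section{Finite types and the axiom of choice}

The finite types are generated from $o$ by forming $\sigma\tau$ from $\sigma$ and $\tau$. Their extensions are $F_o=\omega$ and $F_{\sigma\tau}=F_\sigma\to F_\tau$. Provably in $\czf$, the set $F_\sigma$ is the unique $z$ with $\vartheta_\sigma(z)$, where
\[ \vartheta_{\sigma\tau}(z):=\exists x\,\exists y\,\big(\vartheta_\sigma(x)\land\vartheta_\tau(y)\land z=(x\to y)\big). \]

\begin{definition}
$\ac_{\ft}$ is the schema
\[ \tag{$\ac_{\sigma,\tau}$}\forall x\in F_\sigma\,\exists y\in F_\tau\,\vp(x,y)\imp\exists f\in F_{\sigma\tau}\,\forall x\in F_\sigma\,\vp(x,f(x)), \]
for all finite types $\sigma,\tau$ and all formulae $\vp$, possibly with parameters.
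\end{definition}

\section{Defining realizability in $\czf$}

\begin{definition}[Extensional realizability \cite{FR}]\label{ext}
For a pca $A$, let $\va$ be the least class containing every subset of $A\times A\times\va$. For $a,b\in A$ and formulae with parameters in $\va$, set
\begin{align*}
a=b&\fo x\in y&&\Leftrightarrow&&\exists z\,(\pair{a_0,b_0,z}\in y\land a_1=b_1\fo x=z)\\
a=b&\fo x=y&&\Leftrightarrow&&\forall\pair{c,d,z}\in x\,((ac)_0=(bd)_0\fo z\in y)\text{ and}\\
&&&&&\forall\pair{c,d,z}\in y\,((ac)_1=(bd)_1\fo z\in x)\\
a=b&\fo\vp\land\psi&&\Leftrightarrow&&a_0=b_0\fo\vp\text{ and }a_1=b_1\fo\psi\\
a=b&\fo\vp\lor\psi&&\Leftrightarrow&&(a_0\simeq b_0\simeq\mb 0\land a_1=b_1\fo\vp)\text{ or}\\
&&&&&(a_0\simeq b_0\simeq\mb 1\land a_1=b_1\fo\psi)\\
a=b&\fo\neg\vp&&\Leftrightarrow&&\forall c,d\,\neg(c=d\fo\vp)\\
a=b&\fo\vp\imp\psi&&\Leftrightarrow&&\forall c,d\,(c=d\fo\vp\imp ac=bd\fo\psi)\\
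a=b&\fo\forall x\in y\,\vp&&\Leftrightarrow&&\forall\pair{c,d,x}\in y\,(ac=bd\fo\vp)\\
a=b&\fo\exists x\in y\,\vp&&\Leftrightarrow&&\exists x\,(\pair{a_0,b_0,x}\in y\land a_1=b_1\fo\vp)\\
a=b&\fo Qx\,\vp&&\Leftrightarrow&&Qx\in\va\,(a=b\fo\vp)\qquad(Q=\forall,\exists).
\end{align*}
\end{definition}

\begin{definition}[Generic realizability]\label{gen}
For a pca $B$, let $\V(B)$ be the least class containing every subset of $B\times\V(B)$. Its elements are called \emph{names}. For $b\in B$, set
\begin{align*}
b&\fo x\in y&&\Leftrightarrow&&\exists z\,(\pair{b_0,z}\in y\land b_1\fo x=z)\\
b&\fo x=y&&\Leftrightarrow&&\forall\pair{c,z}\in x\,((bc)_0\fo z\in y)\text{ and }\forall\pair{c,z}\in y\,((bc)_1\fo z\in x)\\
b&\fo\vp\land\psi&&\Leftrightarrow&&b_0\fo\vp\text{ and }b_1\fo\psi\\
b&\fo\vp\lor\psi&&\Leftrightarrow&&(b_0\simeq\mb 0\land b_1\fo\vp)\text{ or }(b_0\simeq\mb 1\land b_1\fo\psi)\\
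b&\fo\neg\vp&&\Leftrightarrow&&\forall c\,\neg(c\fo\vp)\\
b&\fo\vp\imp\psi&&\Leftrightarrow&&\forall c\,(c\fo\vp\imp bc\fo\psi)\\
b&\fo\forall x\in y\,\vp&&\Leftrightarrow&&\forall\pair{c,x}\in y\,(bc\fo\vp)\\
b&\fo\exists x\in y\,\vp&&\Leftrightarrow&&\exists x\,(\pair{b_0,x}\in y\land b_1\fo\vp)\\
b&\fo Qx\,\vp&&\Leftrightarrow&&Qx\in\V(B)\,(b\fo\vp)\qquad(Q=\forall,\exists).
\end{align*}
We write $\fo\vp$ if some $b$ realizes $\vp$, and $\ran x$ for $\{u\colon\exists c\,\pair{c,u}\in x\}$.
\end{definition}

\begin{lemma}\label{same}
Read triples $\pair{a,b,y}$ as $\pair{(a,b),y}$. Then $\va=\V(A\times A)$, and $a=b\fo\vp$ holds over $A$ if and only if $(a,b)\fo\vp$ holds over $A\times A$.
\end{lemma}
\begin{proof}
The two classes have the same inductive definition. In $A\times A$ we have $(a,b)_i\simeq(a_i,b_i)$, and the numerals are $(\bar n,\bar n)$. So each clause of Definition \ref{gen}, written in coordinates, is the corresponding clause of Definition \ref{ext}.
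\end{proof}

From here on we use only Definition \ref{gen}.

\begin{lemma}\label{bounded}
If $\vp$ is bounded, then $\|\vp\|=\{b\in B\colon b\fo\vp\}$ is a set.
\end{lemma}
\begin{proof}
Once $\in$ is unfolded, the clauses for $x=y$ and $y=x$ are bounded conditions on $b$ and on the family of sets $\|u=v\|,\|v=u\|$ with $u\in\ran x$ and $v\in\ran y$. So $\|x=y\|$ and $\|y=x\|$ are defined together by set recursion and Bounded Separation. For $x\in y$, and then by induction for compound formulae, collect the sets for the immediate constituents by Replacement and apply Bounded Separation.
\end{proof}

\section{Soundness for logic with equality}\label{logic}

Add a binary predicate $\eps$ to the language, with
\[ b\fo x\eps y\quad\Leftrightarrow\quad\pair{b,x}\in y. \]
The formulae $\forall x\in y\,\vp$ and $\exists x\in y\,\vp$ have exactly the same realizers as $\forall x\,(x\eps y\imp\vp)$ and $\exists x\,(x\eps y\land\vp)$. We identify them accordingly, and write $\forall x\eps y$ and $\exists x\eps y$ to stress this reading.

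Call a formula \emph{valid} if there is a closed application term which, provably in $\czf$, realizes it for every pca $B$ and all names substituted for its free variables.

\begin{lemma}\label{pure}
The valid formulae are closed under intuitionistic predicate logic, with $=$ treated as a nonlogical symbol.
\end{lemma}
\begin{proof}
Use a Hilbert system. Modus ponens is application, and generalization leaves the realizer unchanged. The implication axioms are realized by $\mb k,\mb s$, the conjunction axioms by $\ap,\mb{p_0},\mb{p_1}$, and the disjunction axioms by $\ap\mb 0$, $\ap\mb 1$ and $\lambda fga.\mathrm{if}(a_0,\mb 0,fa_1,ga_1)$. Both $\neg\vp\imp(\vp\imp\psi)$ and $(\vp\imp\psi)\imp((\vp\imp\neg\psi)\imp\neg\vp)$ are realized by $\mb k$. Since $\V(B)$ is inhabited, $\lambda a.a$ realizes the quantifier axioms.
\end{proof}

\begin{lemma}\label{three}
The following are valid, for every $\vp$ in the extended language.
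\begin{enumerate}[\quad$(1)$]
\item $x\in y\biimp\exists z\eps y\,(x=z)$;
\item $x=y\biimp\forall z\eps x\,(z\in y)\land\forall z\eps y\,(z\in x)$;
\item $\forall x\,(\forall y\eps x\,\vp(y)\imp\vp(x))\imp\forall x\,\vp(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two sides of (1) have the same realizers. The two directions of (2) are realized by $\lambda a.\ap(\lambda c.(ac)_0)(\lambda c.(ac)_1)$ and $\lambda ac.[a_0c,a_1c]$.

For (3), let $t=\lambda ga.a(\lambda c.gga)$ and $\mb e=tt$, so that $\mb ea\simeq a(\lambda c.\mb ea)$. Let $a$ realize the premise. If $\mb ea\fo\vp(y)$ for all $y\in\ran x$, then $\lambda c.\mb ea\fo\forall y\eps x\,\vp(y)$, and so $\mb ea\fo\vp(x)$. By induction on names, $\mb ea\fo\forall x\,\vp(x)$.
\end{proof}

\begin{theorem}\label{equality}
The equality axioms and the bounded quantifier axioms of the original language are valid, and so are Extensionality and Set Induction.
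\end{theorem}
\begin{proof}
By Lemma \ref{pure} it suffices to derive them from (1)--(3). Set Induction is a case of (3), and symmetry follows from (2). If $z=z$ for all $z\eps x$, then $x=x$ by (1) and (2), so (3) gives reflexivity. Hence $z\eps x\imp z\in x$, which with (2) gives Extensionality.

We prove $\forall x\,\forall z\,(x=y\land y=z\imp x=z)$ by (3) on $y$. Assume $x=y$ and $y=z$, and let $u\eps x$. By (1) and (2) there is $v\eps y$ with $u=v$, and then $w\eps z$ with $v=w$. The induction hypothesis for $v$ gives $u=w$, so $u\in z$. Symmetrically, $u\eps z$ implies $u\in x$. Thus $x=z$.

Transitivity and (1) give $x=y\land y\in z\imp x\in z$. If $x=y$ and $z\in x$, then $z=u$ for some $u\eps x$, and $u\in y$ by (2), so $z\in y$. Thus atomic formulae of the original language respect $=$. If $\vp$ respects $=$, then (1) and reflexivity give the two bounded quantifier axioms for $\vp$, so its bounded quantifications respect $=$ too. Induction on $\vp$ finishes the proof.
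\end{proof}

\section{Soundness for $\czf$}\label{czf}

\begin{theorem}\label{sound}
Every theorem of $\czf$ is valid.
\end{theorem}
\begin{proof}
We check the remaining axioms, using Lemma \ref{pure} and Theorem \ref{equality} to draw logical consequences. Unbounded quantifiers do not affect realizers, so it suffices to give a witnessing name and a realizer independent of the parameters.

\smallskip
\textbf{Pairing}. Let $\{x,y\}_B=\{\pair{\mb 0,x},\pair{\mb 1,y}\}$. Then $u\in\{x,y\}_B$ and $u=x\lor u=y$ have the same realizers.

\smallskip
\textbf{Union}. For the name $y=\bigcup\ran x$ we have $\lambda bc.c\fo\forall u\eps x\,\forall v\eps u\,(v\eps y)$.

\smallskip
\textbf{Bounded Separation}. By Lemma \ref{bounded} and Replacement,
\[ x_\vp=\{\pair{b,u}\in B\times\ran x\colon b\fo u\eps x\land\vp(u)\} \]
is a set, hence a name. The formulae $u\eps x_\vp$ and $u\eps x\land\vp(u)$ have the same realizers. As $\vp$ respects $=$, Lemma \ref{three}(1) yields $u\in x_\vp\biimp u\in x\land\vp(u)$.

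\smallskip
\textbf{Infinity}. Let $\hat n=\{\pair{\bar m,\hat m}\colon m<n\}$ and $\hat\omega=\{\pair{\bar n,\hat n}\colon n\in\omega\}$. We have $b\fo w\in\widehat{n+1}$ if and only if either $b\fo w\in\hat n$, or $b_0\simeq\bar n$ and $b_1\fo w=\hat n$. Hence $\mb t\bar n\fo S(\hat n,\widehat{n+1})$, where
\[ \mb t=\lambda n.\ap\,\big(\lambda b.\mb d\,b_0\,n\,(\ap\mb 1b_1)(\ap\mb 0b)\big)\big(\lambda b.\mb d\,b_0\,\mb 0\,b_1(\ap nb_1)\big). \]
Anything realizes $\hat0=0$. Therefore
\begin{gather*}
\ap\mb 0\mb 0\fo\exists v\eps\hat\omega\,(v=0),\qquad \lambda n.\ap(\mb{succ}\,n)(\mb tn)\fo\forall u\eps\hat\omega\,\exists v\eps\hat\omega\,S(u,v),\\
\lambda n.\mathrm{if}\big(n,\mb 0,\ap\mb 0\mb 0,\ap\mb 1(\ap(\mb{pred}\,n)(\mb t(\mb{pred}\,n)))\big)\fo\forall v\eps\hat\omega\,(v=0\lor\exists u\eps\hat\omega\,S(u,v)).
\end{gather*}
With Extensionality, these three formulae imply $\vartheta_o(\hat\omega)$.

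\smallskip
\textbf{Strong Collection}. For $r\in B$, let $R_r$ relate $\pair{c,u}$ to $\pair{c,v}$ when $u,v$ are names and $rc\fo\vp(u,v)$. Call a set $q$ an \emph{$r$-image} of $x$ if every element of $x$ is related to an element of $q$, and every element of $q$ has an element of $x$ related to it. Such a $q$ is a name, and
\[ r^*:=\ap(\lambda c.\ap c(rc))(\lambda c.\ap c(rc))\fo\Coll_\vp(x,q). \]
If $r\fo\forall u\eps x\,\exists v\,\vp(u,v)$, then Strong Collection in the background gives an $r$-image of $x$. So $\lambda r.r^*$ realizes the axiom.

\smallskip
\textbf{Subset Collection}. The relation $R_r$ now also depends on the name $w$. Given $x,y$, put $y'=B\times\ran y$. Apply Subset Collection in the background to $x$, $y'$ and the formula $R_r(s,t)\land t\in y'$, with $\pair{r,w}$ as the varying parameter. We get a set $C$ such that, for all $r$ and $w$, if every element of $x$ is related to an element of $y'$, then $C$ contains an $r$-image $q\subseteq y'$ of $x$. Let $z=\{\pair{\mb 0,q}\colon q\in C,\ q\subseteq y'\}$, which is a name. If $a\fo\forall u\eps x\,\exists v\eps y\,\vp(u,v,w)$, then $r=\lambda c.(ac)_1$ satisfies the condition just stated, and so $\ap\mb 0r^*\fo\exists q\eps z\,\Coll_\vp(x,q)$.
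\end{proof}

\section{Realizing choice in all finite types}\label{choice}

In this section $B=A\times A$. We say that a formula is \emph{uniformly} realized if one closed application term realizes it, provably in $\czf$, for all $A$ and all the data under consideration. By Theorem \ref{sound}, any consequence in $\czf$ of realized formulae is realized, and uniformly so if they are.

Let $\OP(x,y,z)$ say that $z$ is the ordered pair $\{\{x\},\{x,y\}\}$, and let $f(x)=y$ abbreviate $\exists z\in f\,\OP(x,y,z)$. Put $\pair{x,y}_B=\{\{x,x\}_B,\{x,y\}_B\}_B$. By Theorem \ref{sound} and the case of Pairing in its proof, there are closed application terms $\mb i,\mb v$ such that, for all names $x,y$,
\[ \mb i\fo x=x,\qquad\mb v\fo\OP(x,y,\pair{x,y}_B). \]

\begin{definition}\label{pres}
A \emph{presentation} consists of a symmetric, transitive relation $\sim$ on $A$ and a family of names $(x_a)_{a\sim a}$ such that, whenever $a\sim a$ and $b\sim b$,
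\begin{enumerate}[\quad(P1)]
\item if $a\sim b$, then $x_a$ and $x_b$ are the same name;
\item if $\fo x_a=x_b$, then $a\sim b$.
\end{enumerate}
It \emph{presents} the name $X=\{\pair{(a,b),x_a}\colon a\sim b\}$.
\end{definition}

Let $X$ and $Y$ be presented by $(x_a)$ and $(y_a)$, writing $\sim$ for both relations. For $g,h\in A$ define, as usual,
\[ g\sim h\quad\Leftrightarrow\quad ga\sim hb\text{ whenever }a\sim b. \]
This relation is symmetric, and it is transitive because $a\sim b$ implies $b\sim b$. In particular, $g\sim h$ implies $g\sim g$. For $g\sim g$ put
\[ f_g=\{\pair{(a,b),\pair{x_a,y_{ga}}_B}\colon a\sim b\},\qquad\text{and let}\quad Z=\{\pair{(g,h),f_g}\colon g\sim h\}. \]

\begin{theorem}[Choice and function spaces]\label{key}
The following are uniformly realized, for every formula $\vp$.
\begin{enumerate}[\quad\upshape(i)]
\item $\forall f\in Z\,(f\colon X\to Y)$;
\item $\forall x\in X\,\exists y\in Y\,\vp(x,y)\imp\exists f\in Z\,\forall x\in X\,\exists y\in Y\,(f(x)=y\land\vp(x,y))$;
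\item $Z=(X\to Y)$.
\end{enumerate}
Moreover, $\sim$ and $(f_g)$ form a presentation of $Z$.
\end{theorem}
\begin{proof}
Let $r=(g,h)$ with $g\sim h$, and $c=(a,b)$ with $a\sim b$. Then $rc=(ga,hb)$, so
\[ \tag{$*$}\pair{c,x_a}\in X,\qquad\pair{rc,y_{ga}}\in Y,\qquad\ap c\mb v\fo f_g(x_a)=y_{ga}. \]

(i) By $(*)$,
\begin{align*}
\lambda c.\ap c(\ap(rc)\mb v)&\fo\forall z\in f_g\,\exists x\in X\,\exists y\in Y\,\OP(x,y,z),\\
\lambda c.\ap(rc)(\ap c\mb v)&\fo\forall x\in X\,\exists y\in Y\,f_g(x)=y.
\end{align*}
We also have
\[ \lambda cc'w.\mb i\fo\forall z\in f_g\,\forall z'\in f_g\,\forall x,y,y'\,(\OP(x,y,z)\land\OP(x,y',z')\imp z=z'). \]
Indeed, let $z=\pair{x_a,y_{ga}}_B$ and $z'=\pair{x_{a'},y_{ga'}}_B$. If the antecedent is realized, then $\fo x_a=x_{a'}$, since a pair determines its first component. By (P2), $a\sim a'$, and so $ga\sim ga'$. By (P1), $z$ and $z'$ are the same name, whence $\mb i\fo z=z'$. Abstracting $r$ realizes the three formulae for all $f\in Z$, and together they imply (i).

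(ii) Let $e$ realize the premise. The element $r=\lambda c.(ec)_0$ of $B$ is a pair $(g,h)$. For $c=(a,b)$ with $a\sim b$, there is a name $y$ with
\[ \pair{(ga,hb),y}=\pair{(ec)_0,y}\in Y\qquad\text{and}\qquad(ec)_1\fo\vp(x_a,y). \]
By the definition of $Y$, this means that $ga\sim hb$ and that $y$ is $y_{ga}$. Thus $g\sim h$, that is, $\pair{r,f_g}\in Z$. By $(*)$, the conclusion is realized by
\[ \ap\,r\,\big(\lambda c.\ap(rc)(\ap(\ap c\mb v)(ec)_1)\big). \]

(iii) This follows from (i) and (ii) in $\czf$. Given $k\colon X\to Y$, apply (ii) to the formula $k(x)=y$. The resulting $f\in Z$ is a function on $X$ that agrees with $k$, so $k=f\in Z$.

It remains to check (P1) and (P2). If $g\sim h$, then $y_{ga}$ and $y_{ha}$ are the same name for all $a\sim a$, so $f_g$ and $f_h$ are the same name. Conversely, let $g\sim g$, $h\sim h$ and $\fo f_g=f_h$, and suppose $a\sim b$. By $(*)$, both $f_g(x_a)=y_{ga}$ and $f_h(x_a)=y_{ha}$ are realized, so (i) gives $\fo y_{ga}=y_{ha}$. Hence $ga\sim ha\sim hb$, and so $g\sim h$.
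\end{proof}

\begin{theorem}\label{ac}
Every instance of $\ac_{\ft}$ is uniformly realized over $A\times A$.
\end{theorem}
\begin{proof}
Let $a\sim b$ mean that $a=b=\bar n$ in $A$ for some $n$, and put $x_{\bar n}=\hat n$. This presents $X_o=\hat\omega$. Only (P2) needs checking. If $m<n$, then $\fo\hat m\in\hat n$, so $\fo\hat m=\hat n$ would give $\fo\hat m\in\hat m$. This is impossible, since $\neg(x\in x)$ is valid. By symmetry and trichotomy, $\fo\hat m=\hat n$ implies $m=n$.

Let $X_{\sigma\tau}$ be the presented name $Z$ obtained from $X_\sigma$ and $X_\tau$. The proof of Theorem \ref{sound} uniformly realizes $\vartheta_o(X_o)$. By Theorem \ref{key}(iii) and induction on $\sigma$, each $\vartheta_\sigma(X_\sigma)$ is uniformly realized. Finally, $\ac_{\sigma,\tau}$ follows in $\czf$ from $\vartheta_\sigma(X_\sigma)$, $\vartheta_\tau(X_\tau)$ and parts (i) and (ii) of Theorem \ref{key}.
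\end{proof}

\begin{corollary}\label{main czf}
If $\czf+\ac_{\ft}\vdash\vp$, then there is a closed application term $\mb e$ such that $\czf$ proves: for every pca $A$, we have $\mb e=\mb e\fo\vp$ in $\va$.
\end{corollary}
\begin{proof}
The formula $\vp$ follows in $\czf$ from the universal closures of finitely many instances of $\ac_{\ft}$. By Theorems \ref{sound} and \ref{ac}, a closed application term $\mb e$ realizes $\vp$ over $A\times A$. By Lemmas \ref{square} and \ref{same}, this says that $\mb e=\mb e\fo\vp$ over $A$.
\end{proof}

\section{Soundness for $\izf$}\label{izf}

The theory $\izf$ is equivalent to $\czf$ together with full Separation and Powerset.

\begin{theorem}\label{main izf}
If $\izf+\ac_{\ft}\vdash\vp$, then there is a closed application term $\mb e$ such that $\izf$ proves: for every pca $A$, we have $\mb e=\mb e\fo\vp$ in $\va$.
\end{theorem}
\begin{proof}
It suffices to realize the two additional axioms over any pca $B$, working in $\izf$, and then argue as in Corollary \ref{main czf}.

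\smallskip
\textbf{Separation}. The class $x_\vp$ from the proof of Theorem \ref{sound} is now a set for every $\vp$, and the same argument applies.

\smallskip
\textbf{Powerset}. Given $x$, let $y=\{\pair{\mb 0,w}\colon w\subseteq B\times\ran x\}$. For any name $z$, take $w=x_\vp$ with $\vp(u):=u\in z$. Then $\pair{\mb 0,w}\in y$, so one closed application term realizes
\[ \forall z\,\exists w\eps y\,\forall u\,(u\in w\biimp u\in x\land u\in z). \]
By Extensionality, this implies $\forall z\,(z\subseteq x\imp z\in y)$.
\end{proof}

\section{Conclusions}\label{end}

Corollary \ref{main czf} and Theorem \ref{main izf} are the soundness theorems from which \cite{FR} derives the relative consistency and $\Pi^0_2$-conservativity of $\ac_{\ft}$ over $\czf$ and $\izf$.

The proof also covers generic realizability in its usual form \cite{M84,R06}, where the clause for $x=y$ has $b_0c$ and $b_1c$ in place of $(bc)_0$ and $(bc)_1$. We unfolded that clause only in Lemma \ref{bounded}, which is unaffected by the change, and in Lemma \ref{three}(2), whose two sides then have the same realizers. Hence, for every pca $A$, the usual generic realizability universe $\V(A\times A)$ validates $\ac_{\ft}$. This answers the question in \cite[Section 1]{FR}.

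\end{document}
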